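\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\leb}{\mathsf{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
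\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Rigidity of the Loewner/GFF coupling]{Rigidity of the coupling of radial Loewner chains with the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schramm--Loewner evolution (SLE) can be coupled with the Gaussian free field (GFF) so that exploring the curve leaves the law of the field unchanged.
Katori, Koshida, Soukejima and Suzuki considered the radial Loewner equation with $N$ driving points of equal speed, together with a prescribed formula for the conditional mean of the field. They showed that the coupling holds, up to the first collision, exactly when the driving points are circular Dyson Brownian motions.
In this paper, the driving measure is arbitrary and no formula for the mean is assumed.

There are two main results. The first holds for every coupled Loewner chain. At almost every growth point where the boundary values have one-sided limits, they jump by exactly $2\pi/\sqrt{\kappa}$ or $-\pi\sqrt{\kappa}/2$. Whether or not the limits exist, the oscillation is at least the smaller of these two gaps.

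The second is a classification of all coupled chains with monotone boundary values, for every $\kappa>0$ and for all times. For the field with $N$ distinct marked points and $\kappa\le 8$, these chains are precisely the radial multiple SLEs driven by circular Dyson Brownian motions with adapted speeds. For $\kappa>8$ the same holds until the first collision, and it holds forever if $N$ tips keep growing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection*{SLE and Gaussian free field}
SLE$_\kappa$ \cite{Sch00} is the Loewner chain driven by $\sqrt{\kappa}$ times a Brownian motion.
Schramm and Sheffield \cite{SS13} and Dub\'edat \cite{Dub09} realized it as a local set of the GFF. Miller and Sheffield \cite{MS16,MS17} developed this coupling into the theory of flow lines and counterflow lines. See \cite{IK13} for other geometries, including the radial one.
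The coupling involves the two constants
\begin{equation}\label{eq:const}
a=\frac{2}{\sqrt{\kappa}},\qquad \chi=a-\frac1a=\frac{2}{\sqrt\kappa}-\frac{\sqrt\kappa}{2}.
\end{equation}
Along the curve, the boundary values of the field follow $\chi$ times the winding. At the tip, they jump by the \emph{height gap} $\pi a$.

\subsubsection*{Multiple SLE and Dyson Brownian motions}
Circular Dyson Brownian motions were proposed as the driving processes of radial multiple SLE by Cardy \cite{Car03}; see also \cite{HL21}.
Following the chordal result of \cite{KK21}, Katori, Koshida, Soukejima and Suzuki \cite[Theorem 3.4]{KKSS} characterized them through the GFF.
They take a chain $(g_t)$ driven by $N$ continuous points $e^{\ii\Theta^i_t}$, each of unit speed, and assume that the conditional mean is
\begin{equation}\label{eq:ansatz}
u_t=-a\sum_{i=1}^N\arg\big(g_t-e^{\ii\Theta^i_t}\big)+\xi\arg g_t-\chi\arg g_t'+\zeta_0\sum_{i=1}^N\Theta^i_t
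\end{equation}
for some constants $\xi,\chi,\zeta_0$.
Their theorem says that the coupling holds up to the first collision if and only if the points are circular $8/\kappa$-Dyson Brownian motions, $\chi$ is as in \eqref{eq:const}, and
\begin{equation}\label{eq:param}
\xi=\chi+\frac{Na}{2},\qquad \zeta_0=\frac a2 .
\end{equation}
The sufficiency was obtained independently in \cite{BLLP}.

Much of the structure is put in by hand here. Growth takes place at $N$ points, these points move continuously, and the mean is an explicit function of them. We ask how much of this the field itself enforces.

\subsection{Radial Loewner chains}
Let $\bD$ be the unit disk, $\bH$ the upper half-plane, and $\bT=\bR/2\pi\bZ$. We fix a filtration $(\cF_t)$ satisfying the usual conditions.
A \emph{driving measure} is a progressively measurable process $(\mu_t)$ of finite positive measures on $\bT$ such that $L_t:=\int_0^t\mu_s(\bT)\,ds<\infty$ for all $t$.
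The Loewner--Kufarev equation is
\begin{equation}\label{eq:LK}
\partial_tg_t(z)=g_t(z)\int_{\bT}K_\theta(g_t(z))\,\mu_t(d\theta),\qquad g_0(z)=z,\qquad K_\theta(w)=\frac{e^{\ii\theta}+w}{e^{\ii\theta}-w}.
\end{equation}
Let $\tau_z$ be the lifetime of the solution started at $z$, and let $D_t=\{z:\tau_z>t\}$. Then $g_t\colon D_t\to\bD$ is conformal, with $g_t(0)=0$ and $g_t'(0)=e^{L_t}$.
Up to a time change, every continuously shrinking family of simply connected domains that starts from $\bD$ and contains $0$ arises in this way \cite[Chapter 6]{Pom75}.

Let $u_0=\xi\arg z+v_0(z)$, where $\xi\in\bR$ and $v_0$ is a deterministic harmonic function on $\bD$.
A \emph{mean} is a process $u_t=u_0+M_t$, where $M_0=0$ and $M_t$ is harmonic on $D_t$, adapted, and jointly continuous on $\{(t,z):z\in D_t\}$.
We call $(g_t,u_t)$ \emph{coupled} if sampling the chain, and then a GFF in $D_t$ with mean $u_t$, reproduces the GFF with mean $u_0$ (Definition~\ref{def:coupling}).

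Fix $\kappa>0$ and define $a,\chi$ by \eqref{eq:const}. Every real $\chi$ is obtained in this way.
We remove the winding from the mean by the coordinate change of imaginary geometry:
\begin{equation}\label{eq:psi}
u_t=\xi\arg g_t+v_t\circ g_t-\chi\arg g_t',\qquad
\psi_t(\zeta)=\frac q2\re\zeta+v_t(e^{\ii\zeta}),\qquad q=2(\xi-\chi).
\end{equation}
Here $\arg g_t'$ and $\arg(g_t(z)/z)$ vanish at $0$.
The first identity defines a harmonic function $v_t$ on $\bD$, so \eqref{eq:psi} places no restriction on $u_t$.
By the \emph{boundary values} we mean those of the harmonic function $\psi_t$ on $\bH$.
With $\zeta=x+\ii y$, put $A_t=\partial_y\psi_t+\ii\,\partial_x\psi_t$. This is the derivative of a holomorphic function with imaginary part $\psi_t$.

\begin{defn}\label{def:jump}
The boundary values have \emph{jump} $\pi\alpha$ at $\theta$, where $\alpha\in\bC$, if $(\zeta-\theta)A_t(\zeta)\to-\alpha$ as $\zeta\to\theta$ non-tangentially.
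Their \emph{oscillation} at $\theta$ is $\limsup_{\zeta\to\theta}\psi_t-\liminf_{\zeta\to\theta}\psi_t$, and is infinite if $\psi_t$ is unbounded near $\theta$.
They are \emph{monotone} if $\partial_x\psi_t\ge0$ on $\bH$ for all $t$.
\end{defn}

Suppose that $\psi_t$ is the harmonic extension of a function $b_t$ that has one-sided limits at $\theta$. Subtracting a step function shows that the jump exists and equals $b_t(\theta+)-b_t(\theta-)$. A non-real $\alpha$ would describe a logarithmic singularity.
Since $b_t$ increases by $\pi q$ over a period, monotone boundary values are those of least possible total variation.

\subsection{Summary of the results}
We say that a property holds at \emph{almost every growth point} if it holds almost everywhere for the measure
\[
\Lambda=\bP(d\omega)\,dt\,\mu_t(d\theta).
\]
The first result assumes nothing but the coupling.

\begin{thm}\label{thm:gap}
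Let $(g_t,u_t)$ be coupled. The following hold at almost every growth point.
\begin{enumerate}
\item If the boundary values have a jump, possibly zero, then it equals $2\pi/\sqrt\kappa$ or $-\pi\sqrt\kappa/2$.
\item The oscillation of the boundary values is at least $\min(2\pi/\sqrt\kappa,\ \pi\sqrt\kappa/2)$.
\end{enumerate}
\end{thm}

A function with one-sided limits everywhere has only finitely many jumps of a given nonzero size in a period. For such boundary values, $\mu_t$ is therefore a finite sum of point masses for almost every $t$. Each of these tips carries the height gap of a flow line or of a counterflow line.

The second result determines the dynamics when the boundary values are monotone. Its precise form is Theorem~\ref{thm:class}.

\begin{thm}\label{thm:class_sketch}
For every $\kappa>0$ and every initial condition, a chain with monotone boundary values is coupled if and only if the following hold. It grows only at jumps of size $\pi a$. Each tip moves as the driving point of an SLE$_\kappa(\rho)$ process whose force points are the other increments of the boundary values. These increments are carried by the Loewner flow, and collisions produce no additional term.
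\end{thm}

We now specialize to the field of \cite{KKSS}. Write $k(\zeta)=\cot(\zeta/2)$, and let $0\cdot\infty=0$.

\begin{defn}\label{def:Dyson}
Let $c_1,\dots,c_N$ be nonnegative, progressively measurable, locally integrable processes.
Continuous adapted processes $\Theta^1_t\le\dots\le\Theta^N_t\le\Theta^1_t+2\pi$ are \emph{circular Dyson Brownian motions with speeds} $c_i$ if $\sum_{i\ne j}c_i|k(\Theta^i-\Theta^j)|$ is locally integrable in time and
\begin{equation}\label{eq:Dyson}
d\Theta^i_t=\sqrt\kappa\,dW^i_t+\sum_{j\ne i}(c_i+c_j)\,k(\Theta^i_t-\Theta^j_t)\,dt,\qquad
d\langle W^i,W^j\rangle_t=\delta_{ij}c_i\,dt,
\end{equation}
for continuous local martingales $W^i$.
We call $(g_t,u_t)$ \emph{of Dyson type} if $\mu_t=\sum_ic_i\delta_{\Theta^i_t}$ for such processes and $u_t$ is given by \eqref{eq:ansatz} and \eqref{eq:param}.
\end{defn}

The branch in \eqref{eq:ansatz} is $\arg(w-e^{\ii\theta})=\theta+\pi+\arg(1-e^{-\ii\theta}w)$.
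For $c_i\equiv1$, \eqref{eq:Dyson} defines the circular $8/\kappa$-Dyson Brownian motions of \cite{KKSS}. They exist and are unique for every $\kappa>0$ and every starting configuration \cite{CL01}.

\begin{thm}\label{thm:Dyson}
Let $u_0$ be given by \eqref{eq:ansatz} and \eqref{eq:param} at $t=0$, with $\Theta^1_0\le\dots\le\Theta_0^N\le\Theta^1_0+2\pi$.
Every chain of Dyson type is coupled and has monotone boundary values.
Conversely, let $(g_t,u_t)$ be any coupled chain with monotone boundary values.
\begin{enumerate}
\item For almost every $t$, $\mu_t$ consists of at most $N$ point masses.
\item If the points $e^{\ii\Theta^i_0}$ are distinct, the chain is of Dyson type up to the first collision time $T$. If $\kappa\le8$, then $T=\infty$ almost surely, whatever the speeds.
\item If $\mu_t$ has $N$ atoms for almost every $t$, the chain is of Dyson type for all times. This holds for every $\kappa>0$ and every starting configuration.
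\end{enumerate}
\end{thm}

Thus, in the setting of \cite{KKSS}, monotonicity alone yields the point masses, their continuity, the formula for the mean, and the equation of motion. Only the speeds remain free. Remark~\ref{rem:recover} recovers \cite[Theorem 3.4]{KKSS}.

\subsection{Discussion}

\subsubsection*{Relation to other work}
The closest results are those of \cite{KK21,KKSS}.
Martingale characterizations of a single SLE curve from prescribed boundary values appear in \cite{SS13,MS16,PW17}, and the argument of Lemma~\ref{lem:mart} is standard in that literature.
Huang and Wu \cite{HW26} classify commuting radial SLEs through their partition functions, taking the curves to be of SLE type from the start.
For $\chi=0$, Theorem~\ref{thm:gap}(2) is related to the result of Aru, Sep\'ulveda and Werner \cite{ASW19} that a two-valued local set needs a full height gap between its two values.

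If the increments of the boundary values were assumed proportional to $\mu_t$, the evolution \eqref{eq:MP} below would be an equation of Dean--Kawasaki type. For such equations without singular interaction, Konarovskyi, Lehmann and von Renesse \cite{KLR19} proved that only finite particle systems are solutions. Theorem~\ref{thm:gap} assumes no relation between the boundary values and $\mu_t$, and its proof is different. It computes a flux through small scales, in the spirit of the local energy balance of Duchon and Robert \cite{DR00}.

\subsubsection*{Sharpness}
Both jumps in Theorem~\ref{thm:gap} occur. Radial SLE$_\kappa$ gives the first. Radial SLE$_{16/\kappa}$, with the sign of the field reversed, gives the second. Hence the bound in (2) is attained for every $\kappa$.

Some condition on the boundary values is needed to obtain point masses. By the domain Markov property, the concentric disks $D_t=e^{-t}\bD$ are coupled with every $u_0$ when $u_t$ is the conditional mean, and their driving measure is uniform.

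At a multiple point, Theorem~\ref{thm:class} lets a tip use any part of height $\pi a$ of the jump. This is the choice of an angle in \cite{MS16,MS17}, and it is the reason for the hypothesis in Theorem~\ref{thm:Dyson}(3).

\subsubsection*{What remains open}
We do not settle whether a coupled chain whose boundary values are bounded, but lack one-sided limits, can have a non-atomic driving measure. Theorem~\ref{thm:gap}(2) excludes any growth when the oscillation is below the smaller gap.
As in \cite{KKSS}, we study the coupling in law. We make no claim on traces or on measurability of the chain with respect to the field.

\subsection*{Organization of the paper}
Section~\ref{sec:GFF} defines the coupling and derives an evolution equation for the boundary values.
Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}.
Section~\ref{sec:mono} gives the classification and proves Theorem~\ref{thm:Dyson}.

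\section{Gaussian free field}\label{sec:GFF}

\subsection{Definition of the coupling}
Let $G_D(z,w)\sim-\log|z-w|$ be the Green's function of $D$, and let $\leb$ be the area measure.
The zero-boundary GFF $\Gamma_D$ is the centered Gaussian field for which $(\Gamma_D,f)$ has variance $E_D(f)=\iint f(z)G_D(z,w)f(w)\,\leb(dz)\leb(dw)$.
The following is the notion of coupling used in \cite{KKSS}.

\begin{defn}\label{def:coupling}
The pair $(g_t,u_t)$ is \emph{coupled} if, for every open $U\subset\bD$ and every finite stopping time $\tau$ with $U\subset D_\tau$ almost surely, $(\Gamma_{D_\tau}+M_\tau)|_U$ has the law of $\Gamma_{\bD}|_U$.
Here, given $\cF_\tau$, the field $\Gamma_{D_\tau}$ is a zero-boundary GFF on $D_\tau$.
\end{defn}

A coupled chain remains coupled when it is stopped at a stopping time.

\subsection{Martingale characterization}
Hadamard's formula reads
\begin{equation}\label{eq:Had}
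\frac{d}{dt}G_{D_t}(z,w)=-\int_{\bT}\re K_\theta(g_t(z))\,\re K_\theta(g_t(w))\,\mu_t(d\theta).
\end{equation}
It is computed for a point mass in \cite[Section 3.1]{KKSS}, and the computation is linear in $\mu_t$.

We say that continuous local martingales $Q^j$ have \emph{kernels} $\sigma^j_t(\theta)$ if
\[
d\langle Q^j,Q^l\rangle_t=\int\sigma^j_t\sigma^l_t\,d\mu_t\,dt\qquad\text{for all }j,l.
\]
Complex martingales are treated through their real and imaginary parts.
Linear combinations and stochastic integrals act on kernels in the obvious way. One may pass to the limit when the kernels converge locally in $L^2(\mu_t\,dt)$. A local martingale is constant on any time interval on which its kernel vanishes.

\begin{lem}\label{lem:mart}
The pair $(g_t,u_t)$ is coupled if and only if the processes $M_t(z)$, $t<\tau_z$, are local martingales with kernels $\re K_\theta(g_t(z))$.
In that case their derivatives in $z$ are local martingales with the differentiated kernels.
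\end{lem}

\begin{proof}
For a real test function $f$, put $Z_t=\exp\big(\ii(M_t,f)-\tfrac12E_{D_t}(f)\big)$.
The coupling says that $\bE Z_\tau=Z_0$ for all admissible $U,\tau$ and all $f\in C_c^\infty(U)$.

Assume the coupling, and fix $z,w\in\bD$ and a large $n$. Let $\sigma$ be the first time at which $t\vee L_t\ge n$ or $|g_t(z)|\vee|g_t(w)|\ge1-1/n$.
By Koebe's theorems, $D_\sigma$ contains a deterministic neighbourhood $U$ of $\{z,w\}$.
For $f\in C_c^\infty(U)$, the bounded continuous process $Z_{t\wedge\sigma}$ has the same expectation at all stopping times, so it is a martingale.
It does not vanish, so $(M_t,f)$ is a semimartingale up to $\sigma$.
The imaginary and real parts of the drift of $dZ/Z$ show that $(M_t,f)$ is a local martingale with bracket $E_{\bD}(f)-E_{D_t}(f)$.
Now polarize, use \eqref{eq:Had}, and take for $f$ radial bump functions around $z$ and $w$, or their derivatives. The mean value property gives the claims.

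Conversely, let $U,\tau$ be admissible and $f\in C^\infty_c(U)$.
By \eqref{eq:Had}, $\langle M(z)\rangle_\tau$ is the decrease of the logarithm of the conformal radius at $z$. On the support of $f$ it is bounded by a constant.
Fubini's theorem shows that $(M_{t\wedge\tau},f)$ is a martingale with bracket $E_\bD(f)-E_{D_{t\wedge\tau}}(f)$.
So $Z_{t\wedge\tau}$ is a bounded martingale, and $\bE Z_\tau=Z_0$.
\end{proof}

\subsection{Evolution of the boundary values}
We have $K_\theta(e^{\ii\zeta})=\ii k(\zeta-\theta)$. Put
\[
V_t(\zeta)=\int_\bT k(\zeta-\theta)\,\mu_t(d\theta),\qquad P_\theta(\zeta)=-\im k(\zeta-\theta).
\]
Thus $P_\theta$ is the Poisson kernel, of mass $2\pi$ on each horizontal period.
The lift $\hat g_t$, defined by $g_t(e^{\ii\zeta})=e^{\ii\hat g_t(\zeta)}$, solves $\partial_t\hat g_t=V_t(\hat g_t)$. In these terms \eqref{eq:psi} becomes
\begin{equation}\label{eq:lift}
M_t(e^{\ii\zeta})=\psi_t(\hat g_t(\zeta))-\chi\arg\hat g_t'(\zeta)-\psi_0(\zeta).
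\end{equation}

\begin{lem}\label{lem:Euler}
Let $(g_t,u_t)$ be coupled. For every $\zeta\in\bH$,
\begin{align}
d\psi_t(\zeta)&=-\im\big(V_tA_t-\chi V_t'\big)(\zeta)\,dt+dQ_t(\zeta),\label{eq:Epsi}\\
dA_t(\zeta)&=-\big(V_tA_t-\chi V_t'\big)'(\zeta)\,dt+d\widetilde Q_t(\zeta),\label{eq:EA}
\end{align}
where $Q_t(\zeta)$, $\widetilde Q_t(\zeta)$ and $v_t(0)$ are local martingales with kernels $P_\theta(\zeta)$, $-k'(\zeta-\theta)$ and $1$.
\end{lem}

\begin{proof}
Let $\tilde v_0$ and $\widetilde M_t$ be holomorphic with imaginary parts $v_0$ and $M_t$, and with $\re\widetilde M_t(0)=0$. Define $\tilde v_t$ by
\[
\tilde v_t\circ g_t=\tilde v_0+\widetilde M_t-\xi\log(g_t/z)+\chi\log g_t'.
\]
Then $\im\tilde v_t=v_t$. Put $H_t=\int K_\theta\,\mu_t(d\theta)$ and $\sD=w\partial_w$, and let $C_t$ be composition with $g_t$.
On Taylor polynomials at $0$ of any fixed order, $C_t$ acts as an invertible triangular matrix that is absolutely continuous in $t$. By \eqref{eq:LK},
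\[
\partial_tC_t=C_tH_t\sD,\qquad \partial_t\log(g_t/z)=C_tH_t,\qquad \partial_t\log g_t'=C_t(H_t+\sD H_t).
\]
By Lemma~\ref{lem:mart}, the Taylor coefficients of $\widetilde M_t$ are local martingales whose kernels are the coefficients of $C_t(\ii K_\theta)$.
The product rule gives, coefficient by coefficient,
\[
d\tilde v_t=-\big[H_t\,(\tfrac q2+\sD\tilde v_t)-\chi\sD H_t\big]dt+C_t^{-1}d\widetilde M_t,
\]
and the last term has kernel $\ii K_\theta$.

The coefficients of $K_\theta$ are bounded, and $\tilde v_t(w)$ is jointly continuous. So all three series can be summed, and differentiated termwise, at any $w=e^{\ii\zeta}\in\bD$.
It remains to substitute $H_t=\ii V_t$, $\frac q2+\sD\tilde v_t=-\ii A_t$ and $\sD=-\ii\partial_\zeta$, and to note that $v_t(0)=v_0(0)+M_t(0)$.
\end{proof}

\section{Height gap}\label{sec:gap}

\subsection{Motivating example: a single tip}
Suppose that $\mu_t=\delta_{X_t}$ for a semimartingale $X$, and that $A_t$ has a simple pole $-\alpha/(\zeta-X_t)$.
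The second-order poles in the martingale part of \eqref{eq:EA} give $d\langle X\rangle=4\alpha^{-2}dt$. The third-order poles in the drift then give
\begin{equation}\label{eq:quad}
1+\chi\alpha-\alpha^2=0 .
\end{equation}
The roots are $a$ and $-1/a$.

A general chain has no driving point to which It\^o's formula could be applied. We use instead functionals of $A_t$ at distance $\eps$ from the boundary. These are of size $\eps$, whereas each growth point contributes a drift of order one. The drift must therefore vanish in the limit, and this yields \eqref{eq:quad}.

\subsection{The flux vanishes}
In this section $(g_t,u_t)$ is coupled.
Fix a smooth $F\colon\bC\to\bC$ with compact support, and a nonnegative $\varpi\in C_c^\infty((1,2))$ with $\int\varpi(y)y^{-3}dy=1$.
For holomorphic functions $Y$ and $\sk$ of $w=x+\ii y$, set $\delta=\chi\sk''-(\sk Y)'$ and
\[
\cG[Y,\sk]=F_Y\,\delta+F_{\bar Y}\,\bar\delta+\tfrac12F_{YY}\,\sk'^2+F_{Y\bar Y}\,|\sk'|^2+\tfrac12F_{\bar Y\bar Y}\,\overline{\sk'}^{\,2}.
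\]
The Wirtinger derivatives of $F$ are evaluated at $Y(w)$.
The terms containing $Y'$ add up to $-\sk\cdot\nabla(F(Y))$, where $\sk$ is viewed as a vector field. Let $\cG_0$ be the sum of the other terms. We define the \emph{flux}
\begin{equation}\label{eq:flux}
\cD_F[Y]=\int_\bH\Big\{\varpi(y)\,\cG_0[Y,\sk]+F(Y)\dv\big(\varpi(y)\sk\big)\Big\}\leb(dw),\qquad \sk(w)=\frac2w .
\end{equation}
Note that $\dv(\varpi\sk)=2\varpi\re\sk'+\varpi'\im\sk$. Since $F$ has compact support, the integrand is bounded by $C/(1+x^2)$, \emph{uniformly in $Y$}, and it is uniformly continuous in the value $Y(w)$. This is why no a priori bound on $u_t$ is needed. Put
\[
\cD^\eps_t(\theta)=\cD_F\big[\,w\mapsto\eps A_t(\theta+\eps w)\big].
\]
We equip $\Omega\times[0,\infty)\times\bT$ with the product of the predictable and Borel $\sigma$-fields. As $A_t(\zeta)$ is continuous and adapted, $\cD^\eps$ is measurable. So are the jump, the set where it exists, and the oscillation.

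\begin{lem}\label{lem:flux}
The functions $\cD^\eps$ are uniformly bounded, and $\int h\,\cD^\eps d\Lambda\to0$ as $\eps\to0$ for every $h\in L^1(\Lambda)$.
\end{lem}

\begin{proof}
The bound was noted above. For $\eta\in C^\infty(\bT)$, consider
\[
\Phi_t=\int_{\bT\times(0,\infty)}F(\eps A_t(\zeta))\,\eta(\re\zeta)\,\varpi(\im\zeta/\eps)\,\leb(d\zeta).
\]
Clearly $|\Phi_t|\le C\eps$.
Apply It\^o's formula and \eqref{eq:EA} for each $\zeta$. In the part of the drift coming from $\mu_t(d\theta)$, substitute $\zeta=\theta+\eps w$.
With $Y(w)=\eps A_t(\theta+\eps w)$ and $\sk_\eps(w)=\eps k(\eps w)$, the drift of $\Phi_t$ is
\[
\int_\bT\mu_t(d\theta)\int_{|x|<\pi/\eps}\eta(\theta+\eps x)\,\varpi(y)\,\cG[Y,\sk_\eps]\,\leb(dw).
\]
Integrate the term $-\sk_\eps\cdot\nabla(F(Y))$ by parts. By periodicity there is no boundary term.

In the region $|x|<\pi/\eps$, $1<y<2$, we have $|\sk_\eps|\le C/|w|$, and $\sk_\eps'$, $\sk_\eps''$, $\im\sk_\eps$ differ by $O(\eps^2)$ from the same quantities for $2/w$.
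Hence replacing $\sk_\eps$ by $2/w$ and extending the integral to all $x$ costs $O(\eps)$. The term containing $\eta'$ is $O(\eps\log\frac1\eps)$, and so is the cost of replacing $\eta(\theta+\eps x)$ by $\eta(\theta)$.
The drift is therefore
\[
\int_\bT\Big(\eta(\theta)\,\cD^\eps_t(\theta)+O\big(\eps\log\tfrac1\eps\big)\Big)\mu_t(d\theta),
\]
with a deterministic constant in the error term.

Let $\sigma_n=\inf\{t:t\vee L_t\ge n\}$. Up to $\sigma_n$, the martingale parts have brackets bounded uniformly in $\zeta$, for fixed $\eps$.
Take $r_1<r_2$ and a bounded $\cF_{r_1}$-measurable $Z$. The expectation of $Z(\Phi_{r_2\wedge\sigma_n}-\Phi_{r_1\wedge\sigma_n})$ is $O(\eps)$. This proves the claim for
\[
h=Z\,\mathbf 1_{\{r_1<t\le r_2\wedge\sigma_n\}}\,\eta(\theta).
\]
Since $\Lambda(t\le\sigma_n)\le n$, these functions span a dense subspace of $L^1(\Lambda)$. The uniform bound extends the claim to all $h$.
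\end{proof}

\subsection{Growth points with a jump}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(1)]
Let $E$ be the set on which a jump $\pi\alpha$ exists. On $E$ we have $\eps A_t(\theta+\eps w)\to-\alpha/w$ for every $w$. Dominated convergence gives $\cD^\eps\to\cD_F[-\alpha/w]$.
A bounded pointwise limit agrees with the weak limit. By Lemma~\ref{lem:flux}, $\cD_F[-\alpha/w]=0$ almost everywhere on $E$, for each $F$.

Let $Y=-\alpha/w$. Undoing the integration by parts in \eqref{eq:flux}, we get $\cD_F[Y]=\int\varpi\,\cG[Y,2/w]\,d\leb$, where $\delta=4(\chi-\alpha)w^{-3}$.
Since $w^{-3}=-\frac12\partial_xw^{-2}$,
\[
\int_\bR w^{-3}F_Y\,dx=\frac12\int_\bR\big(\alpha w^{-4}F_{YY}+\bar\alpha|w|^{-4}F_{Y\bar Y}\big)dx,
\]
and similarly for the term with $F_{\bar Y}$. Hence
\[
\cD_F[-\alpha/w]=\int_\bH\varpi(y)\Big\{2p\,w^{-4}F_{YY}+2\bar p\,\bar w^{-4}F_{\bar Y\bar Y}+4p_0|w|^{-4}F_{Y\bar Y}\Big\}\leb(dw),
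\]
where $p=1+\chi\alpha-\alpha^2$ and $p_0=1+\chi\re\alpha-|\alpha|^2$.

On the support of $\varpi$ we have $|Y|\le|\alpha|$. So on $E\cap\{|\alpha|<n\}$ we may let $F$ agree with any polynomial on the disk of radius $n$.
The choice $F=|Y|^2$ gives $p_0=0$, and in particular $\alpha\ne0$.
The choice $F=Y^2\bar Y$ then gives $p\bar\alpha=0$, because $\int_\bR w^{-4}\bar w^{-1}dx=\pi\ii/(8y^4)$.
Thus $p=0$, which is \eqref{eq:quad}.
\end{proof}

\subsection{Arbitrary growth points}
For the second part we need a sharp weighted inequality.

\begin{lem}\label{lem:weight}
If $h$ is the Poisson integral in $\bH$ of a function $b$ with $\int b^2dx/|x|<\infty$, then
\[
\int_\bH|\nabla h|^2\frac{y^2}{|\zeta|^2}\,\leb(d\zeta)\le\frac1\pi\int_\bR b(x)^2\frac{dx}{|x|}.
\]
\end{lem}

\begin{proof}
Write $\zeta=\ii e^{s+\ii\vartheta}$ with $|\vartheta|<\pi/2$. The weight becomes $\cos^2\vartheta$.
Take the Fourier transform in $s$. The even and odd parts in $\vartheta$ are orthogonal for both quadratic forms.
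At frequency $\omega$, the harmonic modes are $\cosh(\omega\vartheta)/\cosh(\pi\omega/2)$ and $\sinh(\omega\vartheta)/\sinh(\pi\omega/2)$. Each contributes $2/\pi$ to the right-hand side. Since
\[
\int_{-\pi/2}^{\pi/2}\cosh(2\omega\vartheta)\cos^2\vartheta\,d\vartheta=\frac{\sinh\pi\omega}{2\omega(1+\omega^2)},
\]
their contributions to the left-hand side are
\[
\frac{\omega\tanh(\pi\omega/2)}{1+\omega^2}\qquad\text{and}\qquad\frac{\omega\coth(\pi\omega/2)}{1+\omega^2}.
\]
Both are at most $2/\pi$, because $r\coth r\le1+r^2/3$ and $\pi^2<12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(2)]
Fix $0<l<\min(a,1/a)$, so that $1-|\chi|l-l^2>0$. Let $E$ be the set on which the oscillation is less than $\pi l$.
Let $F=|Y|^2$ on a disk whose radius is large compared with $l$. We claim that, on $E$,
\begin{equation}\label{eq:liminf}
\liminf_{R\to\infty}\frac1R\int_{e^{-R}}^1\cD^\eps\,\frac{d\eps}{\eps}\ \ge\ 2\pi\big(1-|\chi|l-l^2\big).
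\end{equation}
These averages are bounded and tend weakly to zero by Lemma~\ref{lem:flux}. So \eqref{eq:liminf} and Fatou's lemma give $\Lambda(E)=0$, which proves the theorem.

Fix a point of $E$. After translating and subtracting a constant, $\theta=0$ and $|\psi_t|\le\pi l/2$ in a half-disk around $0$.
Let $\psi$ be the Poisson integral of the boundary values of $\psi_t$ on the diameter, extended by zero. Then $\psi_t-\psi$ extends harmonically across $0$.
Replacing $\psi_t$ by $\psi$ thus changes $\cD^\eps$ by $o(1)$.
For $A=\partial_y\psi+\ii\partial_x\psi$, the Poisson formula gives $|A|\le Cl/y$ and $|\partial_x\psi|\le l/y$.
The cutoff in $F$ is therefore inactive, and for $Y=\eps A(\eps\,\cdot)$ formula \eqref{eq:flux} reads
\[
\cD_F[Y]=\int_\bH\Big\{\big(8\chi\re(\bar Yw^{-3})+4|w|^{-4}\big)\varpi(y)-2|Y|^2\frac{y}{|w|^2}\varpi'(y)\Big\}\leb(dw).
\]
Return to the variable $\zeta=\eps w$ and integrate against $d\eps/\eps$. Using $\int\varpi y^{-3}dy=1$ and $\int\varpi'y^{-2}dy=2$, we obtain
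\[
\int_{e^{-R}}^1\cD_F[Y]\frac{d\eps}{\eps}=4\int_{e^{-R}<y<1}\Big\{\frac{y^2}{|\zeta|^4}+2\chi y^2\re(\bar A\zeta^{-3})-|A|^2\frac{y^2}{|\zeta|^2}\Big\}\leb(d\zeta)+O(1).
\]
Here we used that each of the three terms is $O(|\zeta|^{-2})$. We estimate them in turn.

The first term integrates to $\pi R/2$.

For the second, let $j(s)=\partial_x\psi(\ii s)$. The residue theorem gives
\[
\int_\bR\re(\bar A\zeta^{-3})\,dx=-\pi\im A''(2\ii y)=\pi j''(2y).
\]
After two integrations by parts, the second term contributes $\frac{\pi\chi}{2}\int_{e^{-R}}^1j(s)\,ds+O(1)$. This is at least $-\frac\pi2|\chi|lR-O(1)$.

For the third, we may replace the strip by the half-annulus $e^{-R}<|\zeta|<1$, at a cost $O(1)$.
Let $h$ be the Poisson integral of the boundary values of $\psi$ restricted to $e^{-R}<|x|<1$.
In the half-annulus, $y|\nabla(\psi-h)|\le C(|\zeta|+e^{-R}/|\zeta|)$. So $\nabla(\psi-h)$ has weighted $L^2$ norm $O(1)$ there.
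By Lemma~\ref{lem:weight}, the integral of $|A|^2y^2/|\zeta|^2$ is at most $\frac\pi2l^2R+O(\sqrt R)$.
The three estimates give \eqref{eq:liminf}.
\end{proof}

\section{Monotone boundary values}\label{sec:mono}

\subsection{Classification}
Suppose that the boundary values are monotone. By the Herglotz theorem,
\begin{equation}\label{eq:Herglotz}
A_t(\zeta)=-\frac12\int_\bT k(\zeta-\theta)\,\nu_t(d\theta)
\end{equation}
for a weakly continuous process of positive measures $\nu_t$ of mass $q$. The jump at $\theta$ exists and equals $\pi\nu_t\{\theta\}$.
If $q=0$, a coupled chain cannot grow, by Theorem~\ref{thm:gap}. So we assume $q>0$.

The boundary function $b_t$ of $\psi_t$ is nondecreasing, and $db_t=\pi\nu_t$. We record the position of each level by
\[
\Theta_t(s)=\inf\{x:b_t(x)>\pi s\},\qquad s\in\bR .
\]
Then $\Theta_t(s+q)=\Theta_t(s)+2\pi$, and $\nu_t$ is the image under $\Theta_t$ of Lebesgue measure on $[0,q)$.
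Comparing derivatives and boundary values gives
\begin{equation}\label{eq:rep}
\begin{gathered}
\psi_t(\zeta)=\int_0^qf_\zeta(\Theta_t(s))\,ds,\\
f_\zeta(\theta)=\frac{\pi+\re\zeta-\theta}{2}-\arg\big(1-e^{\ii(\zeta-\theta)}\big),\qquad f_\zeta'(\theta)=-\frac12P_\theta(\zeta).
\end{gathered}
\end{equation}
So a mean with monotone boundary values is the same thing as an adapted process $\Theta_t$ of such nondecreasing functions that is continuous in $L^1[0,q]$ and has a deterministic initial value.

For $\theta\in\bT$, let $I_t(\theta)$ be the set of $s\in[0,q)$ with $\Theta_t(s)=\theta$ modulo $2\pi$. Its length is $\nu_t\{\theta\}$. When the length is positive, $\bar\varphi_t(\theta)$ denotes the average of a function $\varphi$ over $I_t(\theta)$.

\begin{thm}\label{thm:class}
A pair $(g_t,u_t)$ with monotone boundary values is coupled if and only if the following hold.
\begin{enumerate}
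\item[(a)] $I_t(\theta)$ has length $a$ at almost every growth point.
\item[(b)] Almost surely, $\int\mu_t(d\theta)\int_{s\notin I_t(\theta)}|k(\theta-\Theta_t(s))|\,ds$ is locally integrable in $t$.
\item[(c)] For all bounded measurable $\varphi$ on $[0,q)$,
\begin{equation}\label{eq:level}
d\int_0^q\varphi\,\Theta_t\,ds=\int_\bT\mu_t(d\theta)\int_{s\notin I_t(\theta)}\big(\bar\varphi_t(\theta)-\varphi(s)\big)k\big(\theta-\Theta_t(s)\big)ds\,dt+dQ^\varphi_t,
\end{equation}
where the $Q^\varphi$ are continuous local martingales with kernels $-2\bar\varphi_t(\theta)$.
\end{enumerate}
\end{thm}

Equation \eqref{eq:level} is the weak form of the dynamics described in Theorem~\ref{thm:class_sketch}. A tip of speed $c$ at $\theta$ has diffusivity $\kappa c$ and drift $\frac ca\int_{\theta'\ne\theta}k(\theta-\theta')\nu_t(d\theta')$. It moves every other level $s$ with velocity $c\,k(\Theta_t(s)-\theta)$.

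Both directions use an algebraic identity. We have $k^2=-2k'-1$ and
\[
k(\zeta-\theta)k(\zeta-\theta')=k(\theta-\theta')\big(k(\zeta-\theta)-k(\zeta-\theta')\big)-1 .
\]
Suppose that $\nu_t\{\theta\}=a$. Then \eqref{eq:Herglotz} and $a-\chi=1/a$ give
\begin{equation}\label{eq:alg}
-\im\big(k(\cdot-\theta)A_t-\chi k'(\cdot-\theta)\big)=\frac1a\,\partial_xP_\theta+\frac12\int_{\theta'\ne\theta}k(\theta-\theta')(P_{\theta'}-P_\theta)\,\nu_t(d\theta').
\end{equation}
We also prepare an It\^o formula.

\begin{lem}\label{lem:Ito}
Assume \textup{(a)--(c)}, and let $f$ be smooth on $\bR$ with $2\pi$-periodic derivative. Then
\begin{equation}\label{eq:MP}
\begin{gathered}
d\int_0^qf(\Theta_t(s))\,ds=\int_\bT\cL_tf\,d\mu_t\,dt+dQ_t,\\
\cL_tf(\theta)=\frac2af''(\theta)+\int_{\theta'\ne\theta}\big(f'(\theta)-f'(\theta')\big)k(\theta-\theta')\,\nu_t(d\theta'),
\end{gathered}
\end{equation}
where $Q$ has kernel $-2f'$. If $f$ also depends smoothly on an adapted absolutely continuous parameter, the usual chain rule term is added.
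\end{lem}

\begin{proof}
Let $\Pi_n$ average a function over each of $n$ equal subintervals of $[0,q)$. By (c), $\Pi_n\Theta_t$ is a finite-dimensional semimartingale with kernel $-\frac2a\Pi_n\mathbf 1_{I_t(\theta)}$.
Apply It\^o's formula to $\int f(\Pi_n\Theta_t)\,ds$. The first-order term is the right-hand side of \eqref{eq:level} with $\varphi=f'(\Pi_n\Theta_t)$. The second-order term is
\[
\frac{2}{a^2}\int\mu_t(d\theta)\int_0^qf''(\Pi_n\Theta_t)\,\big(\Pi_n\mathbf 1_{I_t(\theta)}\big)^2ds\,dt .
\]
As $n\to\infty$, we have $\Pi_n\Theta_t\to\Theta_t$ and $\Pi_n\mathbf 1_{I}\to\mathbf 1_I$ almost everywhere. Dominated convergence applies by (b) and gives \eqref{eq:MP}. The same argument covers a parameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Sufficiency.}
By \eqref{eq:rep}, $\cL_tf_\zeta(\theta)$ is the right-hand side of \eqref{eq:alg} evaluated at $\zeta$.
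Apply Lemma~\ref{lem:Ito} with the parameter $Z_t=\hat g_t(\zeta)$. The drift of $\psi_t(Z_t)$ is
\[
-\im(V_tA_t-\chi V_t')(Z_t)+\im(V_tA_t)(Z_t)=\chi\im V_t'(Z_t)=\chi\,\partial_t\arg\hat g_t'(\zeta),
\]
and its kernel is $P_\theta(Z_t)$. By \eqref{eq:lift}, the condition of Lemma~\ref{lem:mart} holds for $z\ne0$.
For $z=0$ it follows from (c) with $\varphi=1$, since \eqref{eq:rep} gives
\begin{equation}\label{eq:v0}
v_t(0)=\frac{\pi q}{2}-\frac12\int_0^q\Theta_t(s)\,ds .
\end{equation}

\emph{Necessity.}
All jumps exist and are nonnegative, so (a) follows from Theorem~\ref{thm:gap}(1).

For (b) and (c), put $w_t(x)=\psi_t(x+\ii\eps)-\lambda x$ and consider $\int_0^{2\pi}\beta(w_t(x))\,dx$ in two cases:
\[
\text{(i)}\ \ \lambda=\tfrac q2,\ \ \beta(r)=\tfrac12r^2;\qquad\qquad\text{(ii)}\ \ \lambda=0,\ \ \beta\text{ smooth and $\pi q$-periodic}.
\]
In both cases $\beta(w_t)$ is $2\pi$-periodic.
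Write $[h]_\theta=\int_0^{2\pi}h(x)P_\theta(x+\ii\eps)\,dx$. Below, $\beta'$ and $\beta''$ are evaluated at $w_t(x)$, and Poisson kernels inside the brackets at $x+\ii\eps$.
Apply It\^o's formula using \eqref{eq:Epsi} and \eqref{eq:alg}, and integrate over $x$. The martingale part has kernel $[\beta']_\theta$.
At almost every growth point,
\[
\partial_xw_t=\frac a2P_\theta+\frac12\int_{\theta'\ne\theta}P_{\theta'}\,\nu_t(d\theta')-\lambda .
\]
Hence integrating $\frac1a\beta'\partial_xP_\theta$ by parts produces the term $-\frac12[\beta''P_\theta]_\theta$, which cancels the It\^o correction exactly.
The remaining drift is the integral against $\mu_t(d\theta)$ of
\begin{equation}\label{eq:entropy}
\frac\lambda a[\beta'']_\theta+\frac12\int_{\theta'\ne\theta}\Big\{k(\theta-\theta')\big([\beta']_{\theta'}-[\beta']_\theta\big)-\frac1a[\beta''P_{\theta'}]_\theta\Big\}\nu_t(d\theta').
\end{equation}

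Take case (i), and stop when $t\vee L_t\vee|v_t(0)|$ reaches $n$. By \eqref{eq:rep}, $|v_t-v_t(0)|\le\pi q/2$. So the functional and its kernel are bounded uniformly in $\eps$.
We have $[\beta']_\theta=2\pi\big(\psi_t(\theta+2\ii\eps)-\frac q2\theta\big)$.
Choose representatives with $|\theta'-\theta|\le\pi$. By monotonicity and the bound $r\,k(r)\le2$ for $|r|\le\pi$, the expression \eqref{eq:entropy} is at most
\[
C-\pi\int_{\theta'\ne\theta}|k(\theta-\theta')|\,\big|\psi_t(\theta'+2\ii\eps)-\psi_t(\theta+2\ii\eps)\big|\,\nu_t(d\theta').
\]
As $\eps\to0$, $\psi_t(\theta+2\ii\eps)$ tends to the midpoint of the jump at $\theta$. So the last absolute value has a limit that is at least $\pi a/2$.
Taking expectations and using Fatou's lemma proves (b).

Now let $\varphi$ be smooth and $q$-periodic with mean zero, and take case (ii) with $\beta'(\pi s)=\varphi(s)$.
As $\eps\to0$, the functional tends to
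\[
\int_0^{2\pi}\beta(b_t(x))\,dx=2\pi\beta(0)-\pi\int_0^q\varphi\,\Theta_t\,ds .
\]
For every $\theta'$ and $r\in\bR$,
\[
\psi_t\big(\theta'+\eps(r+\ii)\big)\to b_t(\theta'-)+\nu_t\{\theta'\}\Big(\frac\pi2+\arctan r\Big),
\]
while the Poisson kernel in the variable $r$ tends to $2\,dr/(1+r^2)$.
So $[\beta']_{\theta'}$ tends to $2\pi\bar\varphi_t(\theta')$ at an atom of $\nu_t$, and to $2\pi\varphi(b_t(\theta')/\pi)$ elsewhere.
Moreover, for $\theta'\ne\theta$,
\[
\big|[\beta''P_{\theta'}]_\theta\big|\le CP_{\theta'}(\theta+2\ii\eps)\le C'\big(1+|k(\theta-\theta')|\big),
\]
and the middle expression tends to $0$.
By (b) we may pass to the limit in \eqref{eq:entropy}, and the kernels converge boundedly. Dividing by $-\pi$ gives \eqref{eq:level} for this $\varphi$.

For $\varphi=1$, \eqref{eq:level} follows from \eqref{eq:v0} and Lemma~\ref{lem:Euler}.
A bounded measurable $\varphi$ is a bounded almost everywhere limit of smooth periodic functions, and (b) again allows the passage to the limit.
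\end{proof}

\subsection{Circular Dyson Brownian motions}
From now on $q=Na$. We call $\Theta_t$ a \emph{staircase} if it takes a constant value $\Theta^i_t$ on each block $[(i-1)a,ia)$.
By \eqref{eq:rep}, staircases correspond exactly to the means given by \eqref{eq:ansatz} and \eqref{eq:param}, up to a fixed additive constant. This constant plays no role in the coupling, and we normalize it so that $\Theta_0$ is a staircase.

\begin{lem}\label{lem:stair}
Every chain of Dyson type is coupled and has monotone boundary values. Conversely, suppose that a coupled chain with monotone boundary values starts from a staircase, and that $\nu_t/a$ is an integer-valued measure for all $t$. Then the chain is of Dyson type.
\end{lem}

\begin{proof}
Suppose that $\Theta_t$ is a staircase for all $t$.
Condition (a) says that $\mu_t=\sum_ic_i\delta_{\Theta^i_t}$, with $c_i=0$ when $\Theta^i_t$ meets another particle. Conditions (a) and (b) together amount to this form of $\mu_t$ and the integrability in Definition~\ref{def:Dyson}.
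Both sides of \eqref{eq:level} depend only on the block averages of $\varphi$. When $\varphi$ is $1/a$ times the indicator of the $i$-th block, \eqref{eq:level} is \eqref{eq:Dyson}, because $2/a=\sqrt\kappa$.
So, by Theorem~\ref{thm:class}, a staircase process is coupled if and only if it is of Dyson type.

It remains to show that $\Theta_t$ is a staircase under the hypotheses of the converse.
Since $\nu_t/a$ is integer-valued, the Stieltjes measure $d\Theta_t$ is carried by $s_t+a\bZ$ for some $s_t$, with $s_0=0$.
Take $\varphi(s)=e^{2\pi\ii s/a}$. Its integral over any interval of length $a$ is zero, so both the drift and the kernel in \eqref{eq:level} vanish. Thus
\[
\int_0^q\varphi\,\Theta_t\,ds=\frac{a}{2\pi\ii}\Big(2\pi-\int_{(0,q]}\varphi\,d\Theta_t\Big)=\frac a\ii\big(1-e^{2\pi\ii s_t/a}\big)
\]
is constant in $t$. Therefore $s_t\in a\bZ$.
\end{proof}

Let $\cN$ be the set of measures $a\sum_{i=1}^N\delta_{\theta_i}$ with distinct $\theta_i\in\bT$.
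The next lemma shows that isolated jumps of size $\pi a$ cannot break up.

\begin{lem}\label{lem:nosplit}
Consider a coupled chain with monotone boundary values and $q=Na$. Almost surely, whenever $\nu_{t_0}\in\cN$, we have $\nu_t\in\cN$ for all $t$ in a right neighbourhood of $t_0$.
\end{lem}

\begin{proof}
We use \eqref{eq:MP} for a countable family of test functions, so the argument is pathwise.
Around the atoms $\theta_i$ of $\nu_{t_0}$, choose small disjoint closed arcs $J_i$ with rational endpoints. Choose also closed arcs $J_i'\subset\operatorname{int}J_i$ with $\theta_i\in\operatorname{int}J_i'$.
Let $O$ be the complement of $\bigcup_iJ_i'$.
By weak continuity, $\nu_t(O)<a$ for $t$ near $t_0$. By (a), $\mu_t(O)=0$ for almost every such $t$.

For $f$ supported in $O$, the kernel in \eqref{eq:MP} then vanishes, and $\frac{d}{dt}\int f\,d\nu_t=\int V_tf'\,d\nu_t$.
So $\nu_t$ solves the continuity equation in $O$ with velocity $V_t$. On compact subsets of $O$, both $V_t$ and $V_t'$ are bounded by a constant times $\mu_t(\bT)$.
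Since $\nu_{t_0}(O)=0$, the method of characteristics shows that $\nu_t$ is carried by $\bigcup_iJ_i$ on some interval $[t_0,t_1]$ with $t_1>t_0$.
Applying \eqref{eq:MP} to functions that are constant near each $J_i$, we get $\nu_t(J_i)=a$ on this interval.

Fix $i$. Let $f(\theta)=\theta$ near $J_i$ and $f=0$ near the other arcs, and put
\[
S_t=a\int f^2d\nu_t-\Big(\int f\,d\nu_t\Big)^2=\frac12\iint_{J_i\times J_i}(\theta'-\theta'')^2\,\nu_t(d\theta')\nu_t(d\theta'') .
\]
We compute the contribution of a growth point $\theta$ to $dS_t$ from \eqref{eq:MP}.

If $\theta\in J_i$, then $\nu_t|_{J_i}=a\delta_\theta$ by (a). With $B=\int_{\theta'\notin J_i}k(\theta-\theta')\nu_t(d\theta')$, we have $\cL_tf(\theta)=B$ and $\cL_t(f^2)(\theta)=4/a+2\theta B$.
The drift is $a(4/a+2\theta B)-2a\theta B-4=0$, and the kernel is $-2(2a\theta-2a\theta)=0$.

If $\theta$ lies in another arc, the kernel is zero and the drift is
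\[
\iint_{J_i\times J_i}(\theta'-\theta'')\big(k(\theta'-\theta)-k(\theta''-\theta)\big)\,\nu_t(d\theta')\nu_t(d\theta'').
\]
This is nonpositive, because $k(\cdot-\theta)$ decreases on $J_i$.

So $S_t\le S_{t_0}=0$ on $[t_0,t_1]$, and $\nu_t|_{J_i}$ is a single atom of mass $a$.
\end{proof}

Finally, we rule out collisions for arbitrary speeds. The argument is of McKean's type.

\begin{lem}\label{lem:nocoll}
If $\kappa\le8$, circular Dyson Brownian motions started from distinct points almost surely never collide, whatever their speeds.
\end{lem}

\begin{proof}
Before the first collision time $T$, the drift of a smooth function of the particles is given by $\sum_ic_i\mathsf L_i$, where
\[
\mathsf L_i=\frac\kappa2\partial_i^2+\sum_{j\ne i}k(\theta_i-\theta_j)(\partial_i-\partial_j).
\]
If $T<\infty$, some maximal group of $n\ge2$ particles meets at time $T$. There are finitely many possible groups. After a cyclic relabelling, we may work on the event that the group is $\Theta^1,\dots,\Theta^n$, with $\Theta^1_T=\Theta^n_T$.

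Put $\Delta=\sum_{i<j\le n}(\theta_i-\theta_j)^2=n\sum_{i\le n}(\theta_i-\bar\theta)^2$, where $\bar\theta$ is the average of $\theta_1,\dots,\theta_n$. For $i,j\le n$,
\[
\partial_i^2\Delta=2(n-1),\qquad(\partial_i-\partial_j)\Delta=2n(\theta_i-\theta_j),\qquad(\partial_i\Delta)^2\le4(n-1)\Delta .
\]
Shortly before $T$, the other particles stay at a positive distance from the group. There, for $i>n$, we have $\mathsf L_i\log\Delta=O(1)$, because $\sum_{j\le n}\partial_j\Delta=0$. For $i\le n$,
\[
\mathsf L_i\log\Delta\ge\frac{(n-1)(\kappa+4n)-2\kappa(n-1)}{\Delta}-C\big(1+|\partial_i\log\Delta|\big).
\]
The numerator equals $(n-1)(4n-\kappa)$, which is nonnegative.

Let $Q$ be the martingale part of $\log\Delta$ on $[0,T)$. Its bracket is $\kappa\int\sum_ic_i(\partial_i\log\Delta)^2dt$.
By the Cauchy--Schwarz inequality, $\log\Delta_t\ge Q_t-C'(1+\langle Q\rangle_t^{1/2})$ for $t<T$, with a finite random $C'$.
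If $\langle Q\rangle_T<\infty$, then $Q$ converges. Otherwise $\limsup_{t\uparrow T}Q_t/\langle Q\rangle_t^{1/2}=\infty$ by the law of the iterated logarithm.
In neither case can $\log\Delta_t$ tend to $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dyson}]
The first assertion is in Lemma~\ref{lem:stair}.
Part (1) follows from (a), since $\nu_t$ has mass $Na$.

In (3), condition (a) gives $\nu_t\in\cN$ for almost every $t$. By weak continuity, $\nu_t/a$ is integer-valued for all $t$, and Lemma~\ref{lem:stair} applies.

In (2), let $T=\inf\{t:\nu_t\notin\cN\}$. By continuity, $\nu_{t\wedge T}/a$ is integer-valued, so the chain stopped at $T$ is of Dyson type.
If $T<\infty$, then $\nu_T\notin\cN$ by Lemma~\ref{lem:nosplit}. So $T$ is the first collision time.
For $\kappa\le8$, Lemma~\ref{lem:nocoll} shows that $T=\infty$.
\end{proof}

\begin{rem}\label{rem:recover}
Suppose that $\mu_t=\sum_i\delta_{\Theta^i_t}$ with distinct points, and that the mean \eqref{eq:ansatz}, with arbitrary constants $\xi,\chi,\zeta_0$, is coupled up to the first collision.
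Form $\psi_t$ with this $\chi$. Then
\[
A_t=\ii\gamma-\frac a2\sum_ik(\cdot-\Theta^i_t),\qquad \gamma=\xi-\chi-\frac{Na}2 .
\]
The jump at each tip is $\pi a$, so Theorem~\ref{thm:gap} gives $\chi=a-1/a$.
In the imaginary part of \eqref{eq:EA}, let $\zeta$ tend to a real point $x$ away from the tips. This gives $\gamma V_t'(x)=0$. Since $V_t'(x)<0$, we get $\gamma=0$, and the boundary values are monotone.
Theorem~\ref{thm:Dyson}(2) now yields \eqref{eq:Dyson} with $c_i\equiv1$, as well as $\zeta_0=a/2$. This is \cite[Theorem 3.4]{KKSS}.
\end{rem}

\begin{thebibliography}{BLLP25}

\bibitem[ASW19]{ASW19}
J.~Aru, A.~Sep\'ulveda and W.~Werner.
On bounded-type thin local sets of the two-dimensional Gaussian free field.
\emph{J. Inst. Math. Jussieu} 18, 2019.

\bibitem[BLLP25]{BLLP}
N.~Berestycki, M.~Lis, M.~Liu and E.~Peltola.
Uniform spanning trees and random matrix statistics.
arXiv:2512.20540, 2025.

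\bibitem[Car03]{Car03}
J.~Cardy.
Stochastic Loewner evolution and Dyson's circular ensembles.
\emph{J. Phys. A} 36, 2003.

\bibitem[CL01]{CL01}
E.~C\'epa and D.~L\'epingle.
Brownian particles with electrostatic repulsion on the circle: Dyson's model for unitary random matrices revisited.
\emph{ESAIM Probab. Stat.} 5:203--224, 2001.

\bibitem[DR00]{DR00}
J.~Duchon and R.~Robert.
Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations.
\emph{Nonlinearity} 13, 2000.

\bibitem[Dub09]{Dub09}
J.~Dub\'edat.
SLE and the free field: partition functions and couplings.
\emph{J. Amer. Math. Soc.} 22, 2009.

\bibitem[HL21]{HL21}
V.~O. Healey and G.~F. Lawler.
$N$-sided radial Schramm--Loewner evolution.
\emph{Probab. Theory Related Fields} 181, 2021.

\bibitem[HW26]{HW26}
C.~Huang and H.~Wu.
Classification of commutation relation for multi-radial SLE.
arXiv:2609.19739, 2026.

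\bibitem[IK13]{IK13}
K.~Izyurov and K.~Kyt\"ol\"a.
Hadamard's formula and couplings of SLEs with free field.
\emph{Probab. Theory Related Fields} 155, 2013.

\bibitem[KK21]{KK21}
M.~Katori and S.~Koshida.
Three phases of multiple SLE driven by non-colliding Dyson's Brownian motions.
\emph{J. Phys. A} 54, 2021.

\bibitem[KKSS25]{KKSS}
M.~Katori, S.~Koshida, C.~Soukejima and R.~Suzuki.
Coupling of radial multiple SLE with Gaussian free field, and the hydrodynamic limit.
arXiv:2508.13622, 2025.

\bibitem[KLR19]{KLR19}
V.~Konarovskyi, T.~Lehmann and M.-K. von Renesse.
Dean--Kawasaki dynamics: ill-posedness vs.\ triviality.
\emph{Electron. Commun. Probab.} 24, 2019.

\bibitem[MS16]{MS16}
J.~Miller and S.~Sheffield.
Imaginary geometry I: interacting SLEs.
\emph{Probab. Theory Related Fields} 164, 2016.

\bibitem[MS17]{MS17}
J.~Miller and S.~Sheffield.
Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees.
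\emph{Probab. Theory Related Fields} 169, 2017.

\bibitem[Pom75]{Pom75}
Ch.~Pommerenke.
\emph{Univalent Functions}.
Vandenhoeck \& Ruprecht, 1975.

\bibitem[PW17]{PW17}
E.~Powell and H.~Wu.
Level lines of the Gaussian free field with general boundary data.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem[Sch00]{Sch00}
O.~Schramm.
Scaling limits of loop-erased random walks and uniform spanning trees.
\emph{Israel J. Math.} 118, 2000.

\bibitem[SS13]{SS13}
O.~Schramm and S.~Sheffield.
A contour line of the continuum Gaussian free field.
\emph{Probab. Theory Related Fields} 157, 2013.

\end{thebibliography}

\end{document}
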